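# Strongly regular Cayley graphs of negative Latin square type on $\mathbb F_q^6$ for every $M$ and all large odd $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momihara and Xiang constructed strongly regular Cayley graphs with parameters $(q^6,\ r(q^3+1),\ -q^3+r^2+3r,\ r^2+r)$, $r=M(q^2-1)/2$, for certain odd $M$ and infinitely many primes $q\equiv3\pmod 4$. We prove that such graphs exist for every positive integer $M$ and every odd prime power $q$ above an explicit bound. The construction glues hemisystems and pivoted quadrics along a common line of $\mathrm{PG}(5,q)$.

## 1. Introduction

By a **$G(q,M)$** we mean a strongly regular Cayley graph on the additive group of $\mathbb F_{q^6}$ with the negative Latin square type parameters
$$\bigl(q^6,\ r(q^3+1),\ -q^3+r^2+3r,\ r^2+r\bigr),\qquad r=M(q^2-1)/2 .$$

### Previous results

To my knowledge, the best existence results for fixed $M$ and odd $q$ are the following.

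* For $M=2$ and all $q$, the elliptic quadric $Q^-(5,q)$ gives a $G(q,2)$; see [4].
* For $M=1$ and all odd $q$, the hemisystems of Cossidente and Penttila [5] give a $G(q,1)$. Further hemisystems appear in [2, 3].
* Momihara [11] treated $M=3$ with $q\equiv7\pmod{24}$, and $M=7$ with $q\equiv 11,51\pmod{56}$.
* Momihara and Xiang [12, Theorem 1.2] proved that if $M\mid h^2+h+1$ for some $h$ and $2$ has odd order in $(\mathbb Z/M\mathbb Z)^\times$, then a $G(q,M)$ exists for infinitely many primes $q$. For $1<M<200$ this covers $M=7,31,49,73,79,103,127,151,199$.

The method of [11, 12] requires $q\equiv3\pmod4$ and $M\mid q^2+q+1$. It therefore cannot reach any $M$ with a prime factor congruent to $2$ modulo $3$, such as $M=4,5,6$.

### The new result

We remove all arithmetic conditions on $M$, and we replace "infinitely many primes" by "all but finitely many odd prime powers".

**Theorem 1.** *Let $M$ be a positive integer and $q$ an odd prime power. A $G(q,M)$ exists in each of the following cases:*

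* **(a)** $q\ge\bigl(\lceil M/2\rceil+4\bigr)\,2^{\lfloor (M+2)/4\rfloor}$;
* **(b)** *$q$ is a square and $M\le\frac43\sqrt q$;*
* **(c)** *$q=q_0^{\,n}$ with $n\ge2$, and $M\le q_0-2$.*

For $M=7,9,13,21,31$, the bounds in (a) are $32,36,88,480,5120$. For a given $q$, part (a) gives every $M\le(4-o(1))\log_2q$. Our connection sets are invariant under $\mathbb F_q^*$. They therefore also give projective two-weight codes of dimension $6$, length $M(q+1)(q^3+1)/2$ and weights $q^2r$, $q^2(r+1)$.

### Method and credit

We start with elliptic quadrics that meet pairwise in exactly one common line $L$. In some of them we choose a hemisystem. In the others we replace tangent cones by new cones, so that these pieces have weight $-1$ on most of $L$. The hemisystems can be chosen with enough freedom on $L$ to make every total weight $0$ or $1$.

Replacing a tangent cone is the *pivoting* of De Clerck, Hamilton, O'Keefe and Penttila [6]. Our hemisystems are modelled on those of Bamberg, Giudici and Royle [2], which depend on a free choice of $(q-1)/2$ objects out of $q$. They are built from a signed conic of the kind used in [3, 5, 7]. Hemisystems were glued for a different purpose, the construction of $m$-ovoids of $Q^+(7,q)$, in [1]. We prove everything we need about these ingredients.

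### Notation and standard facts

Throughout, $q$ is odd, $\eta$ is the quadratic character of $\mathbb F_q$, and $\square$ is the set of nonzero squares of $\mathbb F_q$. Put $K=\mathbb F_{q^2}$, $\bar x=x^q$, $N(x)=x\bar x$ and $\mathrm{Tr}(x)=x+\bar x$. The quadratic character of $K$ is $\chi=\eta\circ N$, and it is trivial on $\mathbb F_q^*$. Both characters vanish at $0$. Fix a nonsquare $\theta\in K$. Then $\theta\notin\mathbb F_q$, and $\nu=N(\theta)$ is a nonsquare of $\mathbb F_q$.

We use the following standard facts; see [8] and [10, Theorem 5.48].

1. A nondegenerate quadratic form is *elliptic* if it is an orthogonal sum of one anisotropic plane and hyperbolic planes. Elliptic forms of equal dimension are isometric. By Witt's theorem, any linear bijection between totally singular subspaces of two such spaces extends to an isometry.
2. An elliptic quadric of $\mathrm{PG}(3,q)$ has $q^2+1$ points and meets each plane in $1$ or $q+1$ points.
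3. An elliptic quadric of $\mathrm{PG}(5,q)$ has $(q+1)(q^3+1)$ points and meets each hyperplane in $(q+1)(q^2+1)$ or $q(q^2+1)+1$ points.
4. Let $F$ be a finite field of odd order with quadratic character $\chi_F$, and let $a\ne0$. Then $\sum_{x\in F}\chi_F(ax^2+bx+c)$ equals $-\chi_F(a)$ if $b^2\ne4ac$, and $(|F|-1)\chi_F(a)$ otherwise.

## 2. Admissible functions

Let $V$ be a $6$-dimensional $\mathbb F_q$-space, with projective space $\mathrm{PG}(5,q)$. For a function $f$ on the points and a point set $S$, write $f(S)=\sum_{P\in S}f(P)$. Write $1_S$ for the indicator function of $S$.

Call an integer-valued function $f$ **admissible of index $m\in\mathbb Z$** if
$$f(\mathrm{PG}(5,q))=m(q^3+1)\qquad\text{and}\qquad f(H)\equiv m\pmod{q^2}\quad\text{for every hyperplane }H .$$
Integer combinations of admissible functions are admissible, and the index is additive. By Fact 3, the indicator function of an elliptic quadric is admissible of index $q+1$.

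The next lemma is a standard second-moment argument.

**Lemma 2.** *Let $1\le M\le 2q$. If some $\{0,1\}$-valued function is admissible of index $m=M(q+1)/2$, then a $G(q,M)$ exists.*

*Proof.* Let the function be $1_{\mathcal D}$, and let $D$ be the set of nonzero vectors representing points of $\mathcal D$. In this proof put $n=q^3$. Since $r=m(q-1)$, we have $|D|=r(n+1)$ and $0<r<n-1$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. The eigenvalues of $\mathrm{Cay}(V,D)$ are $\lambda_\ell=\sum_{v\in D}\psi(\ell(v))$, where $\ell$ runs over the linear forms on $V$. If $\ell\ne0$ has kernel $H$, then
$$\lambda_\ell=q|\mathcal D\cap H|-|\mathcal D|\equiv qm-m=r\pmod n .$$
So $\lambda_\ell=r-nu_\ell$ with $u_\ell\in\mathbb Z$. Orthogonality of characters gives
$$\sum_{\ell\ne0}\lambda_\ell=-|D|,\qquad \sum_{\ell\ne0}\lambda_\ell^2=n^2|D|-|D|^2 .$$
The first identity gives $\sum u_\ell=r(n+1)$. The second then reads
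$$(n^2-1)r^2-2n(n+1)r^2+n^2\sum u_\ell^2=n^2r(n+1)-r^2(n+1)^2 ,$$
so $\sum u_\ell^2=r(n+1)$. Hence $\sum u_\ell(u_\ell-1)=0$, and every $u_\ell$ is $0$ or $1$.

The adjacency matrix $A$ therefore satisfies
$$(A-rI)\bigl(A-(r-n)I\bigr)=r(r+1)J,$$
where $J$ is the all-ones matrix, because both sides agree on every character of $V$. Comparing off-diagonal entries gives $\lambda=-n+r^2+3r$ and $\mu=r^2+r$. ∎

An **elliptic cone with vertex $P$** is the union of the lines joining $P$ to the points of an elliptic quadric in a $\mathrm{PG}(3,q)$ not containing $P$.

**Lemma 3 (pivoting).** *If $E$ and $C$ are elliptic cones with the same vertex $P$, then $1_E-1_C$ is admissible of index $0$.*

*Proof.* Both cones have $q(q^2+1)+1$ points. A hyperplane not through $P$ meets each of them in $q^2+1$ points. A hyperplane through $P$ meets each in $1+qi$ points for some $i\in\{1,\ q+1,\ q^2+1\}$. In all three cases $1+qi\equiv q+1\pmod{q^2}$. ∎

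## 3. Hemisystems with a prescribed intersection with a line

Call a subset $A$ of a projective line $L$ a **transversal** if there is a fixed-point-free involution of $L$ in $\mathrm{PGL}_2(q)$ such that $A$ contains exactly one point of each orbit.

**Lemma 4.** *Let $\mathcal Q$ be an elliptic quadric of $\mathrm{PG}(5,q)$, let $L\subset\mathcal Q$ be a line, and let $A\subset L$ be a transversal. There is a set $\mathcal H\subset\mathcal Q$ such that $\mathcal H\cap L=A$ and $1_{\mathcal H}$ is admissible of index $(q+1)/2$.*

*Proof.* **Step 1: reduction to one model.** A fixed-point-free involution is induced by a linear map $\iota$ with no eigenvector and with $\iota^2$ scalar. This scalar must be a nonsquare, so after rescaling we have $\iota^2=\nu$. Using bases $(w,\iota w)$, we see that any two such maps are conjugate. By Fact 1, all triples (quadric, line on it, fixed-point-free involution of the line) are projectively equivalent. It suffices to treat all transversals of the involution in one such triple.

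Take $V=K^3$ and put
$$F(v)=v_1v_3-v_2^2,\qquad \mathcal Q=\{\langle v\rangle: F(v)\in\theta\mathbb F_q\}.$$
Let $\pi:K\to\mathbb F_q$ be $\mathbb F_q$-linear with kernel $\theta\mathbb F_q$. Then $\mathcal Q$ is the quadric of the form $\pi(v_1v_3)-\pi(v_2^2)$. The first summand is hyperbolic of dimension $4$. The second is anisotropic, because $\theta\mathbb F_q^*$ consists of nonsquares of $K$. So $\mathcal Q$ is elliptic, and its points with $v_1=0$ form the line $L_\infty=\{v_1=v_2=0\}$. On $\mathcal Q\setminus L_\infty$ define
$$u(\langle v\rangle)=\frac{F(v)}{\theta N(v_1)}\in\mathbb F_q .$$

**Step 2: signed conics.** For $a\in\mathbb F_q$ put
$$\sigma_a(\langle v\rangle)=\begin{cases}\chi(v_1)&\text{if }\langle v\rangle\in\mathcal Q\setminus L_\infty\text{ and }u(\langle v\rangle)=a,\\ \chi(v_3)&\text{if }\langle v\rangle\in L_\infty,\\ 0&\text{otherwise.}\end{cases}$$
We claim that $\sigma_a$ is admissible of index $0$. It is the composite of $\sigma_0$ with the $\mathbb F_q$-linear bijection $v\mapsto(v_1,v_2,v_3-a\theta\bar v_1)$, so we may take $a=0$.

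The support of $\sigma_0$ is the disjoint union of the projective lines $Kp$, where $p=(0,0,1)$ or $p=(1,\tau,\tau^2)$ with $\tau\in K$. On these lines $\sigma_0(\langle xp\rangle)=\chi(x)$. Each line has sum $0$, so the total sum is $0$.

Every hyperplane has the form $H=\{\phi(v)\in\mathbb F_q\}$ for a nonzero $K$-linear form $\phi=b_1v_1+b_2v_2+b_3v_3$. If $\phi(p)\ne0$, then $H$ meets $Kp$ in the single point $\langle\phi(p)^{-1}p\rangle$. If $\phi(p)=0$, then $H$ contains $Kp$. In both cases the line contributes $\chi(\phi(p))$ to $\sigma_0(H)$. Thus
$$\sigma_0(H)=\chi(b_3)+\sum_{\tau\in K}\chi(b_1+b_2\tau+b_3\tau^2)\in\{0,\pm q^2\}.$$
Here we used Fact 4 if $b_3\ne0$; the case $b_3=0$ is immediate. This proves the claim.

Now choose signs $\varepsilon_a=\pm1$, $a\in\mathbb F_q$, with $\sum_a\varepsilon_a=\pm1$. The function $\sum_a\varepsilon_a\sigma_a$ equals $\pm1$ at every point of $\mathcal Q$ and vanishes elsewhere. Hence
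$$1_{\mathcal H}=\tfrac12\Bigl(1_{\mathcal Q}+\sum_a\varepsilon_a\sigma_a\Bigr)$$
defines a subset $\mathcal H$ of $\mathcal Q$. Since $q$ is odd, $1_{\mathcal H}$ is admissible of index $(q+1)/2$.

**Step 3: the line.** For $x\in K^*$ let $R_x=\langle(x,\ \bar x,\ -\theta x/\bar\theta)\rangle$. These points form a line $L$. At the displayed vector, $F$ takes the value $-\theta\,\mathrm{Tr}(x^2/\bar\theta)$. So $L\subset\mathcal Q\setminus L_\infty$ and
$$u(R_x)=-\mathrm{Tr}(\xi_x),\qquad\text{where }\ \xi_x=\frac{x}{\bar\theta\,\bar x}.$$
The element $\xi_x$ determines the point $R_x$, and $N(\xi_x)=1/\nu$.

Let $\iota(x)=\bar\theta\bar x$. Then
$$\iota^2=\nu,\qquad \xi_{\iota(x)}=\overline{\xi_x},\qquad \chi(\iota(x))=-\chi(x).$$
In particular, $\iota$ induces a fixed-point-free involution of $L$. Two elements of $K$ with the same trace and norm are equal or conjugate. So the nonempty fibres of $u$ on $L$ are exactly the $(q+1)/2$ orbits of $\iota$.

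The point $R_x$ lies in $\mathcal H$ if and only if $\varepsilon_{u(R_x)}=\chi(x)$. Therefore $\mathcal H$ contains exactly one point of each orbit, and any desired transversal is obtained by prescribing $(q+1)/2$ of the signs. Choose the remaining $(q-1)/2$ signs to be the negatives of $(q-1)/2$ of the prescribed ones. Then $\sum_a\varepsilon_a=\pm1$, as required. ∎

Next we choose transversals that will cancel the weights created by pivoting.

**Lemma 5.** *Let $P_1,P_2$ be distinct points of a line $L$. Let $d\ge0$ be an integer with $q\ge6d$, and let $\delta\in\{0,1\}$. There are transversals $A_1,\dots,A_{2d+\delta}$ of $L$ and a set $T\subseteq L\setminus\{P_1\}$ such that*
$$\sum_{j=1}^{2d+\delta}1_{A_j}+d\,(1_{P_1}+1_{P_2}-1_L)=1_T .$$

*Proof.* Identify $L$ with $\mathbb F_q\cup\{\infty\}$ so that $P_1=\infty$ and $P_2=0$.

Suppose $d\ge1$, so that $q\ge7$. By Fact 4, $\sum_x\eta(1-x^2)=\pm1$. This sum has $q-2$ nonzero terms, so one of them is $-1$. Hence there is $\kappa\in\square$ with $1-\kappa$ a nonsquare.

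Choose $a_1,\dots,a_d\in\square$ so that the pairs $\{a_j,\kappa a_j\}$ are disjoint. This can be done greedily, because each choice excludes at most three values and $3(d-1)<(q-1)/2$. The map
$$x\longmapsto\frac{a_jx-\kappa a_j^2}{x-a_j}$$
has a matrix whose square is the nonsquare scalar $a_j^2(1-\kappa)$. It is therefore a fixed-point-free involution. Two of its orbits are $\{\infty,a_j\}$ and $\{0,\kappa a_j\}$.

Let $A_{2j-1}$ and $A_{2j}$ be transversals of this involution that both contain $a_j$ and $\kappa a_j$, and that make opposite choices on every other orbit. Then
$$1_{A_{2j-1}}+1_{A_{2j}}+1_{P_1}+1_{P_2}-1_L=1_{\{a_j,\kappa a_j\}} .$$
Summing over $j$ settles the case $\delta=0$, with $T\subseteq\square$. If $d=0$, this case holds with $T=\emptyset$.

If $\delta=1$, let $A_{2d+1}$ consist of $0$ and the nonsquares. It is a transversal of $x\mapsto\nu/x$. It is disjoint from $\square\cup\{\infty\}$, so we may add it to $T$. ∎

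## 4. The construction

**Theorem 6.** *Let $M\ge1$, $k=\lfloor(M+2)/4\rfloor$ and $s=\lceil M/2\rceil$, and assume $q\ge6\lfloor M/4\rfloor$. Suppose that $t\in\mathbb F_q$ and sets $\mathcal E,\mathcal C\subseteq\mathbb F_q$ with $|\mathcal E|=k$ and $|\mathcal C|=s$ satisfy:*

* **(C1)** *the elements of $\mathcal E$ are nonzero and have the same quadratic character;*
* **(C2)** *$e(e-c)\in\square$ for all $e\in\mathcal E$ and $c\in\mathcal C$;*
* **(C3)** *$1+4\nu e(e+t)\in\square$ for all $e\in\mathcal E$.*

*Then a $G(q,M)$ exists.*

*Proof.* **Step 1: a pencil of quadrics.** Use coordinates $(x_1,x_2,z_1,z_2,y)\in\mathbb F_q^4\times K$ on $V$. For $c\in\mathbb F_q$ define
$$\mathcal Q_c:\qquad N(y)=x_1z_1+x_2z_2+c\,N(x_1+\theta x_2).$$
The last term can be absorbed by adding linear forms in $x_1,x_2$ to $z_1,z_2$, so each $\mathcal Q_c$ is elliptic. Let $L$ be the line $x_1=x_2=y=0$. Since $\theta\notin\mathbb F_q$,
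$$\mathcal Q_c\cap\mathcal Q_{c'}=L\qquad(c\ne c').\tag{1}$$

Let $\Pi_1$ be the hyperplane $x_2=0$, and $\Pi_2$ the hyperplane $x_1=0$. Consider the points
$$P_1=\langle(0,0,0,1,0)\rangle,\qquad P_2=\langle(0,0,1,0,0)\rangle$$
of $L$. Inside $\Pi_i$, an elliptic quadratic form in the variables $x_i,z_i,y$ defines an elliptic cone with vertex $P_i$. Put
$$\nu_1=1,\qquad \nu_2=\nu,\qquad X_i=\nu_ix_i,\qquad Z_i=z_i-tX_i .$$
The section $C_{i,c}=\mathcal Q_c\cap\Pi_i$ has the equation
$$N(y)=x_iz_i+c\,\nu_i^{-1}X_i^2 .\tag{2}$$
It is an elliptic cone with vertex $P_i$, and $C_{1,c}\cap C_{2,c}=L$.

**Step 2: new cones.** For $e\in\mathcal E$ define $E_{i,e}\subset\Pi_i$ by
$$N(y)=x_iz_i+e\,\nu_i^{-1}(X_i^2-\nu Z_i^2).\tag{3}$$
The right side equals $\nu_i^{-1}\bigl((e+t)X_i^2+X_iZ_i-\nu eZ_i^2\bigr)$. By (C3), this binary form has nonzero square discriminant, so it is a hyperbolic plane. Hence $E_{i,e}$ is an elliptic cone with vertex $P_i$.

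Put $E^\circ_{i,e}=E_{i,e}\setminus\{P_i\}$. At every point of $E^\circ_{i,e}$ we have $(X_i,Z_i)\ne(0,0)$, since otherwise $x_i=z_i=y=0$. We prove two disjointness statements.

*(i) $E^\circ_{i,e}$ is disjoint from $\mathcal Q_c$ for every $c\in\mathcal C$. In particular, it is disjoint from $L$.*

By (2) and (3), a common point would satisfy $(e-c)X_i^2=\nu eZ_i^2$. By (C2), this forces $X_i=Z_i=0$.

*(ii) The sets $E^\circ_{i,e}$, for $i\in\{1,2\}$ and $e\in\mathcal E$, are pairwise disjoint.*

For $e\ne e'$, a common point of $E^\circ_{i,e}$ and $E^\circ_{i,e'}$ would satisfy $X_i^2=\nu Z_i^2$, which forces $X_i=Z_i=0$. For any $e,e'\in\mathcal E$, a common point of $E^\circ_{1,e}$ and $E^\circ_{2,e'}$ would have $x_1=x_2=0$, and hence $z_1z_2\ne0$. Equation (3) then gives
$$-\nu e z_1^2=N(y)=-e'z_2^2,$$
contrary to (C1).

**Step 3: gluing.** Write $M=4d+2\gamma+\delta$ with $\gamma,\delta\in\{0,1\}$. Then
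$$k=d+\gamma,\qquad s=2d+\delta+\gamma .$$
List $\mathcal E=\{e_1,\dots,e_k\}$ and $\mathcal C=\{c_1,\dots,c_s\}$. These two sets are disjoint by (C2).

Take $A_1,\dots,A_{2d+\delta}$ and $T$ from Lemma 5. For $1\le j\le2d+\delta$, take $\mathcal H_j\subset\mathcal Q_{c_j}$ from Lemma 4 with $\mathcal H_j\cap L=A_j$. For $1\le j\le d$ put
$$g_j=1_{\mathcal Q_{e_j}}+\bigl(1_{E_{1,e_j}}-1_{C_{1,e_j}}\bigr)+\bigl(1_{E_{2,e_j}}-1_{C_{2,e_j}}\bigr).$$
If $\gamma=0$ put $g_*=0$. If $\gamma=1$ put
$$g_*=1_{\mathcal Q_{c_s}}+\bigl(1_{E_{1,e_k}}-1_{C_{1,c_s}}\bigr).$$
Finally, let
$$f=\sum_{j=1}^{2d+\delta}1_{\mathcal H_j}+\sum_{j=1}^d g_j+g_* .$$
By Lemmas 3 and 4, $f$ is admissible of index
$$(2d+\delta)\frac{q+1}2+(d+\gamma)(q+1)=\frac{M(q+1)}2 .$$
Also $M\le2s\le2q$. By Lemma 2, it remains to show that $f$ takes only the values $0$ and $1$.

*On $L$.* Every $C_{i,c}$ contains $L$, while $E_{i,e}\cap L=\{P_i\}$ by (i). So $g_j$ restricts to $1_{P_1}+1_{P_2}-1_L$, and $g_*$ restricts to $\gamma1_{P_1}$. By Lemma 5, $f$ restricts to $1_T+\gamma1_{P_1}$. This is $\{0,1\}$-valued because $P_1\notin T$.

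*Off $L$.* Here $f$ is the sum of the indicator functions of the following sets:

1. $\mathcal H_j\setminus L$ for $j\le2d+\delta$, together with $\mathcal Q_{c_s}\setminus\Pi_1$ if $\gamma=1$;
2. $\mathcal Q_{e_j}\setminus(\Pi_1\cup\Pi_2)$ for $j\le d$;
3. $E^\circ_{1,e_j}$ for $j\le k$, and $E^\circ_{2,e_j}$ for $j\le d$.

The sets of types 1 and 2 lie in distinct quadrics of the pencil and avoid $L$, so they are pairwise disjoint by (1). The sets of type 3 are pairwise disjoint by (ii). They avoid the sets of type 1 by (i). They avoid the sets of type 2 because they lie in $\Pi_1\cup\Pi_2$. Hence $f$ is $\{0,1\}$-valued. ∎

**Example.** For $M=3,4,5$, take $\mathcal E=\{1\}$, $t=-1$ and $\mathcal C\subseteq1-\square$. This gives a $G(q,M)$ for every odd $q\ge7$. For $q=7$ and $M=5$ the parameters are $(117649,\ 41280,\ 14417,\ 14520)$.

## 5. Proof of Theorem 1

We verify the hypotheses of Theorem 6, keeping the notation $k,s$. If $M=1$, then $k=0$ and the conditions are vacuous. So assume $M\ge2$. Then $k\ge1$ and $s\ge2k-1\ge k$.

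**Lemma 7.** *For every $S\subseteq\mathbb F_q^*$ there is $t\in\mathbb F_q$ such that at least $|S|/2$ elements $e\in S$ satisfy $1+4\nu e(e+t)\in\square$.*

*Proof.* For $e\ne0$, the map $t\mapsto1+4\nu e(e+t)$ permutes $\mathbb F_q$. So the number of suitable $e$, averaged over $t$, is $|S|(q-1)/(2q)>(|S|-1)/2$. An integer greater than $(|S|-1)/2$ is at least $|S|/2$. ∎

### Part (a)

We use the counting argument of Kővári, Sós and Turán [9]. The hypothesis is $q\ge(s+4)2^k$. It implies
$$q\ge(2k+3)2^k\ge8k\ge6\lfloor M/4\rfloor .$$

Apply Lemma 7 to $S=\square$. We obtain $t$ and a set $W\subseteq\square$ of elements satisfying (C3), whose size $w$ satisfies $(q-1)/4\le w<q/2$.

For $c\in\mathbb F_q$, let $n_c$ be the number of $e\in W$ with $e-c\in\square$. The average of $n_c$ is $\rho=w(q-1)/(2q)$. We have
$$\rho\ge\frac w2-\frac14,\qquad \rho>\frac{q-2}8>k-1 .$$
The function equal to $\binom xk$ for $x\ge k-1$, and to $0$ for $x\le k-1$, is convex. Hence $\sum_c\binom{n_c}k\ge q\binom\rho k$. So for some $k$-subset $\mathcal E\subseteq W$, the number of $c$ with $\mathcal E-c\subseteq\square$ is at least
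$$q\,\frac{\binom\rho k}{\binom wk}=q\prod_{i=0}^{k-1}\frac{\rho-i}{w-i}\ \ge\ \frac q{2^k}\prod_{i=0}^{k-1}\Bigl(1-\frac{i+1/2}{w-i}\Bigr).$$
For $0\le i<k$ we have $w-i\ge q/4-k\ge q/8\ge k$. Thus every factor in the last product is positive, and the right side is at least
$$\frac q{2^k}\Bigl(1-\frac8q\cdot\frac{k^2}2\Bigr)=\frac{q-4k^2}{2^k}\ \ge\ s+4-\frac92\ >\ s-1 .$$
Here we used $k^2/2^k\le9/8$. So there are at least $s$ such elements $c$. Any $s$ of them form a set $\mathcal C$ for which (C1)–(C3) hold. ∎

### Part (b)

Let $q=q_0^2$ and $3M\le4q_0$. Then $6\lfloor M/4\rfloor\le2q_0\le q$. Checking the four residues of $M$ modulo $4$ gives
$$k+s=\lceil3M/4\rceil\le q_0 .$$
Since $k\le s$ and $q_0$ is odd, it follows that $k\le(q_0-1)/2$.

Lemma 7 with $S=\mathbb F_{q_0}^*$ now gives $t$ and a $k$-set $\mathcal E\subseteq\mathbb F_{q_0}^*$ satisfying (C3). Take any $s$-set $\mathcal C\subseteq\mathbb F_{q_0}\setminus\mathcal E$. Conditions (C1) and (C2) hold because $\mathbb F_{q_0}^*\subseteq\square$. ∎

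### Part (c)

If $n$ is even, part (b) applies. For odd $n$ we need a substitute for the subfield.

**Lemma 8.** *Let $q=q_0^n$ with $n\ge3$ odd. There is a set $U\subseteq\mathbb F_q$ with $|U|\ge q_0-2$ such that $1-uv\in\square$ for all $u,v\in U$, including $u=v$.*

*Proof.* Write $x'=x^{q_0}$. For $x\ne0$, the element $xx'=x^{q_0+1}$ lies in $\square$. Since $n$ is odd, $x''=x$ implies $x\in\mathbb F_{q_0}$. In particular $x'=-x$ implies $x=0$, so $x\mapsto x+x'$ permutes $\mathbb F_q$.

Choose $\beta\in\mathbb F_q\setminus\mathbb F_{q_0}$ and put $\omega=\beta-\beta'\ne0$. Define $\Delta,\xi\in\mathbb F_q$ by
$$\Delta+\Delta'=-\omega^2,\qquad \Delta'\beta+\Delta\beta'=-\omega^2\xi .$$
Put $p(X)=(X+\beta)(X+\beta')$ and $B(a,b)=(a+\beta)(b+\beta)+\Delta$. We claim that, for $a,b\in\mathbb F_{q_0}$,
$$B(a,b)\,B(a,b)'=p(a)p(b)-\omega^2(a+\xi)(b+\xi).\tag{4}$$
Indeed, the left side expands to $p(a)p(b)-\omega^2ab-\omega^2\xi(a+b)+R$, where $R=\Delta'\beta^2+\Delta\beta'^2+\Delta\Delta'$. Moreover,
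$$(\Delta+\Delta')R-(\Delta'\beta+\Delta\beta')^2=\Delta\Delta'(\omega^2+\Delta+\Delta')=0 .$$
So $R=-\omega^2\xi^2$, which proves (4).

For $a\in\mathbb F_{q_0}$ we have $p(a)=(a+\beta)(a+\beta)'\in\square$. Put $\varphi(a)=\omega(a+\xi)/p(a)$. By (4),
$$1-\varphi(a)\varphi(b)\in\square\qquad\text{unless }B(a,b)=0 .$$
Since $1$ and $\beta$ are independent over $\mathbb F_{q_0}$, the equation $B(a,b)=0$ determines $a+b$ and $ab$. It therefore holds for at most one unordered pair $\{a,b\}$, possibly with $a=b$.

Next, for $a\ne b$, the equation $\varphi(a)=\varphi(b)$ is equivalent to
$$(a+\xi)(b+\xi)=p(-\xi).$$
If $\xi\notin\mathbb F_{q_0}$, this again holds for at most one unordered pair. If $\xi\in\mathbb F_{q_0}$, it holds for none. Otherwise $\zeta=\beta-\xi$ would satisfy $\zeta\zeta'\in\mathbb F_{q_0}$, hence $\zeta''=\zeta$, and so $\beta\in\mathbb F_{q_0}$.

Delete from $\mathbb F_{q_0}$ one element of each of the at most two exceptional pairs. The image of the remaining elements under $\varphi$ is the required set $U$. ∎

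Now let $M\le q_0-2$. Clearly $q\ge6\lfloor M/4\rfloor$. At least $(q_0-3)/2$ nonzero elements of $U$ have the same quadratic character. Let $S$ be the set of their inverses.

By Lemma 7, for a suitable $t$ the number of elements of $S$ satisfying (C3) is at least
$$\lceil(q_0-3)/4\rceil=\lfloor q_0/4\rfloor\ge k .$$
Let $\mathcal E$ consist of $k$ of them, so that (C1) also holds. Let $\mathcal C$ be any $s$-subset of $U$; one exists because $s\le M\le|U|$. For $e\in\mathcal E$ and $c\in\mathcal C$ we have $e(e-c)=e^2(1-e^{-1}c)\in\square$, which is (C2). This completes the proof of Theorem 1. ∎

**What remains open.** For each fixed $M$, Theorem 1 leaves only finitely many odd $q$ undecided. For prime $q$, the range of $M$ it guarantees is logarithmic in $q$, and I do not know whether a $G(q,M)$ exists for all $M$ up to a constant multiple of $q$. Even $q$ is not treated here.
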